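\documentclass[aps,prd,onecolumn,nofootinbib,eqsecnum]{revtex4}
\usepackage{amsmath,amsfonts}
\newcommand{\rs}{\rho_*}
\newcommand{\Or}[1]{{\cal O}(\epsilon^{#1})}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\FP}{{\rm FP}\!\int}
\newcommand{\dx}{d^3\mathbf{x}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\cT}{{\cal T}}
\allowdisplaybreaks

\begin{document}

\title{Adapting the fourth-and-a-half post-Newtonian radiation-reaction force
on perfect fluids to numerical simulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A closed evolution system is derived for a self-gravitating perfect fluid. It
contains the conservative dynamics through second post-Newtonian (2 PN) order
and the radiation reaction through 4.5 PN order, including the 4 PN tail. The
metric follows from elliptic equations, and the reaction enters through
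explicit polynomials. Their coefficients are supplied by linear ordinary
differential equations, so that no time derivative appears in any source term.
Truncated at 3.5 PN order, the system needs six Poisson equations, as many as
the conservative 1 PN problem. The coupling to the radiation field reproduces
the known 2 PN mass quadrupole and 1 PN current quadrupole of circular
binaries.
\end{abstract}

\maketitle

\section{Introduction}

Blanchet, Damour and Sch\"afer \cite{BDS90} gave a form of post-Newtonian (PN)
hydrodynamics, with the 2.5 PN reaction force, that is suitable for
simulations. Rezzolla \emph{et al.} \cite{R99} treated the current quadrupole,
and Faye and Sch\"afer \cite{FS03} obtained the complete 1 PN + 3.5 PN system.
The latter consists of nineteen scalar Poisson equations besides the fluid
equations. Its sources contain gradients of the fluid variables, and one time
derivative is left to be taken numerically. Part of it has been used in merger
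simulations \cite{OJM07}. Elliptic formulations that include the conservative
2 PN terms either omit the reaction \cite{CFC05} or stop at its leading order
\cite{ASF96,HM26}.

The 4.5 PN force has since been computed from first principles for two point
masses \cite{LPY23,BFT24,BFST26}. Blanchet, Faye and Trestini \cite{BFT24}
start from a metric that holds for general matter. It is expressed by iterated
potentials with time derivatives in their sources, and by up to nine
derivatives of the multipole moments. We know of no reduction of it to an
evolution system for a fluid.

We give such a system here. It improves on Ref.~\cite{FS03} by one PN order in
both the conservative and the dissipative sector, and it includes the tail. No
time derivative is left in the sources, and the fluid variables are
differentiated only in the transport and flux terms. The calculation is short
because, in maximal slicing, the reaction potential is a harmonic polynomial.
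It can then be inserted into the 2 PN Hamiltonian, and this single functional
yields both the force and the multipole moments.

The matching to the wave zone is taken from Refs.~\cite{BD88,B97,BFT24}. The
conservative part of our equations is equivalent at 2 PN order to the CFC+
extension \cite{CFC05} of the conformally flat approximation \cite{IWM}.
Explicitly time-dependent Hamiltonians were used for the reaction on point
masses in Ref.~\cite{JS97}. Reading the moments off the coupling to an external
wave is an idea of effective field theory \cite{GR10,R12}.

The derivation is a formal PN expansion for smooth adiabatic flows. The local
conservative terms of 3 PN and 4 PN order are omitted, as the 2 PN and 3 PN
terms are in Ref.~\cite{FS03}. We report no simulation. The resulting equations
are collected in Eqs.~\eqref{eq:final}, and their 3.5 PN truncation in
Appendix~\ref{app:35}.

\section{The reaction field in maximal slicing}\label{sec:wave}

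We set $G=c=1$ and take the size of the source as unit of length. Velocities
are $\Or{}$, densities and specific internal energies are $\Or{2}$, and each
time derivative adds one power of $\epsilon$. Logarithms of $\epsilon$ are
ignored in remainders. The $n$ PN part of the Hamiltonian is $\Or{4+2n}$. The
letter $L$ stands for $l$ indices, and tensors such as $f_L$ and $\hat x^L$ are
symmetric and trace-free (STF). The finite part ${\rm FP}\int$ is the constant
term in the large-$R$ expansion of the integral over the ball $r<R$. We put
\begin{equation}\label{eq:ops}
\Delta^{-n}F=-\frac{1}{4\pi}\FP d^3\mathbf{y}\,
\frac{|\mathbf{x}-\mathbf{y}|^{2n-3}}{(2n-2)!}F(\mathbf{y}),\qquad
(\LL b)_{ij}=\partial_ib_j+\partial_jb_i-\frac23\delta_{ij}\partial_kb_k .
\end{equation}
The operator $\Delta_{\LL}b_i=\partial_j(\LL b)_{ij}$ has the inverse
$\delta_{ij}\Delta^{-1}-\frac14\partial_{ij}\Delta^{-2}$. The
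transverse-traceless (TT) projector is
$\Pi_{ik}\Pi_{jm}-\frac12\Pi_{ij}\Pi_{km}$, with
$\Pi_{ij}=\delta_{ij}-\partial_{ij}\Delta^{-1}$. A dot between tensors denotes
full contraction.

We rely on the following result (Refs.~\cite{BD88,B97} and Secs.~II--IV of
Ref.~\cite{BFT24}). Consider a smooth isolated PN source that is stationary in
the remote past. Through 4.5 PN order, its near-zone metric is generated by the
time-symmetric PN iteration of the Einstein equations, with the integrals
\eqref{eq:ops}, once a regular linear vacuum wave has been added to the linear
approximation. The leading terms of the multipoles of this wave are $-f_Lx^L$
in the lapse and $\varepsilon_{iab}\,g_{aL-1}x^{L-1}x^b$ in the shift, where
\begin{subequations}\label{eq:amp}
\begin{gather}
f_L=(-)^{l+1}a_lM_L^{(2l+1)}-\frac45M\delta_{l2}\cT_L,\qquad
g_L=(-)^{l+1}\bar a_lS_L^{(2l+1)},\\
a_2=\frac15,\quad a_3=\frac1{189},\quad a_4=\frac1{9072},\quad
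\bar a_2=\frac{16}{45},\quad\bar a_3=\frac1{84},\\
\cT_{ab}(t)=\int_0^\infty du\,M^{(7)}_{ab}(t-u)\ln(u/u_0).\label{eq:tail}
\end{gather}
\end{subequations}
Here $M$ is the total mass, and $M_L$, $S_L$ are the canonical mass and current
moments. Up to relative corrections $\Or{5}$, they are the moments of the
linear part of the time-symmetric exterior field \cite{B95}. A change of $u_0$
alters only a local conservative 4 PN term. Effects quadratic in the wave begin
at 5 PN order.

We use the lapse $N$, the shift $\beta^i$ and the spatial metric
$\gamma_{ij}=\psi^4\tilde\gamma_{ij}$, with $\tilde\gamma=\exp\kappa$. Our gauge
conditions are that $\kappa_{ij}$ is TT and that the slices are maximal, $K=0$.
Without the wave, this is the Arnowitt-Deser-Misner (ADM) gauge through 2 PN
order. We write the wave as $N=1-V$, $\psi=1+V/2$, $\beta^i=b_i$ and
$\kappa_{ij}=k_{ij}$. Its extrinsic curvature is $\frac12(\LL b-\dot k)$. The
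slicing condition, the two constraints and the evolution equation become
\begin{equation}\label{eq:lin}
\partial_ib_i=3\dot V,\qquad\Delta V=0,\qquad\Delta_{\LL}b_i=0,\qquad
\Delta k-\ddot k=-\LL\dot b .
\end{equation}
To solve them, we define for STF tensors $f$ and $g$ of rank $l$
\begin{subequations}\label{eq:poly}
\begin{align}
b^M_i[f]&=\frac{(14l+6)x^i-(l+9)r^2\partial_i}{2(l+1)(2l+3)}\,f_Lx^L,\\
k^M_{ij}[f]&=\frac1{378}\Big[23r^4f_{ij}-32r^2x^ax_{(i}f_{j)a}
+(2x^{ij}+10r^2\delta_{ij})f_{ab}x^{ab}\Big]\qquad(l=2),\\
b^S_i[g]&=\varepsilon_{iab}\,g_{aL-1}x^{L-1}x^b,\\
k^S_{ij}[g]&=\frac{4(l-1)x_{(i}b^S_{j)}-(l+4)r^2(\LL b^S)_{ij}}{2(l+2)(2l+3)} .
\end{align}
\end{subequations}
Differentiation gives $\partial_ib^M_i=3f_Lx^L$ and
$\Delta b^M_i=-\partial_i(f_Lx^L)$, while $b^S$ is harmonic and
divergence-free. Both $k^M$ and $k^S$ are TT. They satisfy
$\Delta k^S=-\LL b^S$ and
\[
-\Delta k^M_{ij}=\frac1{21}\Big[-22r^2f_{ij}+24x^ax_{(i}f_{j)a}
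-8\delta_{ij}f_{ab}x^{ab}\Big]=(\LL b^M)_{ij}.
\]
Let $f_{nL}$ and $g_{nL}$ denote the $n$th time derivatives of $f_L$ and $g_L$.
Then Eqs.~\eqref{eq:lin} are solved by
\begin{equation}\label{eq:wave}
V=\sum_{l=2}^4f_{0L}x^L,\qquad
b=\sum_{l=2}^3\big(b^M[f_{1L}]+b^S[g_{0L}]\big),\qquad
k=k^M[f_{2ab}]+k^S[g_{1ab}] .
\end{equation}
The neglected terms are $\Or{13}$ in $V$, $\Or{12}$ in $b$ and $\Or{11}$ in
$k$, all of 5.5 PN order. A regular vacuum multipole is fixed, up to gauge, by
the leading Taylor coefficient of its Weyl tensor at the origin. This
coefficient depends on $f_L$ or $g_L$ alone, so \eqref{eq:wave} is the required
wave. We denote the $l=2$ parts of $V$ and $b$ by $V_q$ and $b_q$.

For the complete metric we set
\begin{equation}\label{eq:AB}
\psi=1+\tfrac12(A+V),\qquad N\psi=1-\tfrac12(B+V).
\end{equation}
The coordinate change from the metric of Ref.~\cite{BFT24} to our gauge obeys
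Poisson-type equations. We solve them with \eqref{eq:ops}, and add the
polynomial vector that brings the wave to the form \eqref{eq:wave}.

Since the wave grows with $r$, homogeneous solutions and surface terms need
attention. At large $r$, each PN coefficient is built from the polynomials of
the wave and from the decaying harmonics $F_L(t)\partial_Lr^{-1}$ that each
Poisson integration introduces \cite{PB02}. We call the number of factors $F_L$
in a term its \emph{weight}. A term of weight $n$ is a polynomial times a power
of $r$ with the parity of $n$, possibly times logarithms. Indeed, products,
derivatives and $\Delta^{-1}$ preserve this property. Every $F_L$ is $\Or{2}$ or
smaller, and those of order $\epsilon^2$ are the Newtonian mass moments. On
dimensional grounds, each time derivative comes with one power of $r$. Two rules
follow.

(i) \emph{The fields $A$, $B$, $\beta-b$ and $\kappa-k$ contain no polynomial at
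large $r$}, so they are the finite-part solutions of their equations. A
polynomial would have even weight, and weight zero has been subtracted. We need
$N$, $\beta^i$ and $\gamma_{ij}$ through orders $\epsilon^6$, $\epsilon^5$ and
$\epsilon^4$, and five orders further in the terms that contain the wave. Only
weight two can therefore occur. Without the wave, such a term has at most two
time derivatives. It decays unless both factors are the Newtonian mass, whose
derivatives vanish. With the wave, which is $\Or{7}$, it occurs only in $N$ and
consists of $f_{ab}$ and two undifferentiated Newtonian moments. The only one
that does not decay is $M^2f_{ab}x^{ab}/r^2$, which is not a polynomial.

(ii) \emph{In the Hamiltonian, through $\Or{8}$ without the wave and $\Or{13}$
with it, a divergence of weight at least two has zero finite part.} For even
weight, the flux through $r=R$ contains only odd powers of $R$. For weight three
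without the wave, a constant flux again requires two time derivatives of
Newtonian masses. For weight three with the wave, the flux consists of $f_{ab}$
and three Newtonian moments, and its constant term is proportional to
$M^3f_{aa}=0$. Higher odd weights are beyond our accuracy.

\section{Hamiltonian of a general perfect fluid in the reaction field}

The fluid is described by the coordinate baryon density $\rs$, the specific
entropy $s$ and the momentum density $m_i=\rs w_i$. Here $w_i=\eta u_i$, where
$\eta=1+e+p/\rho$, and $e(\rho,s)$ is the specific internal energy at rest-frame
density $\rho$. The energy per coordinate volume measured by normal observers is
\begin{equation}\label{eq:E}
E=\rs\Gamma-\psi^6p,\qquad\Gamma=\sqrt{\eta^2+\gamma^{ij}w_iw_j},\qquad
\rho=\frac{\rs\eta}{\psi^6\Gamma}.
\end{equation}
In a given metric, the Hamiltonian of the fluid is $\int\dx\,(NE-\beta^im_i)$,
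and its Poisson bracket does not involve the metric \cite{H85}. For any
Hamiltonian $H$, this bracket transports $\rs$ and $s$ with the velocity
$v^i=\delta H/\delta m_i$, and gives
\begin{equation}\label{eq:LP}
\partial_tm_i+\partial_j(m_iv^j)=-m_j\partial_iv^j
-\rs\partial_i\frac{\delta H}{\delta\rs}+\frac{\delta H}{\delta s}\partial_is .
\end{equation}

The gravitational action contains a term in $K^2$. It vanishes on maximal slices
together with its first variation, so we may omit it. Apart from the kinematical
term of the fluid, the Lagrangian density is then $-{\cal F}$, with
\begin{equation}\label{eq:F}
{\cal F}=NE-\beta^im_i-\frac{1}{2\pi}\tilde\gamma^{ij}\partial_i(N\psi)\partial_j\psi
-\frac{N\psi^2}{16\pi}\tilde R
-\frac{\psi^6}{64\pi N}\big|({\cal L}_\beta\tilde\gamma-\partial_t\tilde\gamma)^{\rm TF}\big|^2 .
\end{equation}
The curvature, the norm and the trace-free part refer to $\tilde\gamma_{ij}$.
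Without the wave, $A$ and $B$ are $\Or{2}$, $\beta$ is $\Or{3}$ and $\kappa$ is
$\Or{4}$. The fields $V$, $b$ and $k$ are each five orders smaller than their
counterparts. It is thus enough to expand \eqref{eq:F} to 2 PN order in the
total fields. We use $N\psi^2=1+\Or{4}$, and
$\tilde R=-\frac14(\partial_k\kappa_{ij})^2$ up to a divergence. This gives
\begin{align}\label{eq:F2}
{\cal F}={}&NE-\beta^im_i+\frac1{8\pi}\partial_i(A+V)\partial_i(B+V)
-\frac1{64\pi}\Big[(\LL\beta)^2-2\LL\beta\cdot\dot\kappa-(\partial_k\kappa_{ij})^2\Big]
\nonumber\\
&-\frac{7A+B+8V}{128\pi}(\LL\beta)^2
-\frac12\kappa_{ij}\Big[\rs w_iw_j+\frac1{4\pi}\partial_i(A+V)\partial_j(B+V)\Big].
\end{align}
From here on, $E$ and $\Gamma$ are evaluated with
$\gamma^{ij}=\psi^{-4}\delta_{ij}$.

Among the quadratic field terms of the first line, we discard those that contain
the wave. They either do not depend on the unknown fields, or add up to a
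divergence by \eqref{eq:lin}. The field equations are therefore unchanged. Every
surface term in the variation of what remains has weight at least two, so by
rule (ii) the finite-part action is stationary at the true metric. We may then
substitute the solution for the fields and obtain a Hamiltonian for the fluid
alone.

The terms of the first line that involve $A$ and $B$ give
\begin{equation}\label{eq:Hc}
H_c=\int\dx\,\Big[NE+\frac1{8\pi}\partial_iA\,\partial_iB\Big].
\end{equation}
We have $\partial E/\partial\psi=-2\Theta/\psi$, where
$\Theta=\rs w^2/(\psi^4\Gamma)+3\psi^6p$ is the trace of the stress. Hence $H_c$
is to be evaluated at the decaying solution of
\begin{equation}\label{eq:ABeq}
\Delta A=-4\pi E/\psi,\qquad\Delta B=-4\pi N(E+2\Theta)/\psi .
\end{equation}
The terms in the shift are stationary at $\beta-b=W$, defined below, and give
$-\int\dx\,(\frac12W+b)\cdot m$. The term in $\dot\kappa$ drops out because
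$\kappa-k$ is TT. We define
\begin{equation}\label{eq:UWh}
\Delta U=-4\pi\rs,\quad\Delta_{\LL}W_i=16\pi m_i,\quad
T_{ij}=\rs w_iw_j+\frac{\partial_iU\partial_jU}{4\pi},\quad
h_{ij}=-16\pi\Delta^{-1}T^{\rm TT}_{ij}.
\end{equation}
The second line of \eqref{eq:F2} is already of 2 PN order. By stationarity we
may put $A=B=U$ and $\beta=W+b$ in it, with errors of 3 PN and 5.5 PN order.
With $X=\kappa-k$, the tensor terms are then, to first order in the wave,
\[
\frac1{64\pi}(\partial_kX_{ij})^2
-\frac12X_{ij}\Big[T_{ij}+\frac1{2\pi}\partial_iU\partial_jV_q\Big]-\frac12k\cdot T .
\]
Their stationary value is the integral of
$-\frac14h\cdot T-\frac1{4\pi}h_{ij}\partial_iU\partial_jV_q-\frac12k\cdot T$.
Integrating the middle term by parts, we arrive at
\begin{align}\label{eq:H}
H={}&H_c-\int\dx\,\Big(\frac12W+b\Big)\cdot m
-\frac1{16\pi}\FP\dx\,\Big[(U+V_q)(\LL W)^2+2U\,\LL W\cdot\LL b_q\Big]\nonumber\\
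&-\frac14\FP\dx\,(h+2k)\cdot T+\frac{f_{0ij}}{2\pi}\FP\dx\,Uh_{ij}.
\end{align}
This Hamiltonian is correct through $\Or{8}$ without the wave and through
$\Or{13}$ in the terms linear in it. The amplitudes $f_{nL}$ and $g_{nL}$ are
held fixed when it is varied.

Some integrals in \eqref{eq:H} diverge before the finite part is taken, as do
some of those met below. Most are made of a polynomial ${\cal P}$ and of
derivatives $F_1$, $F_2$ of Newtonian potentials with compact sources [$W$ is a
sum of such terms, see \eqref{eq:W}]. For these we use
\begin{subequations}\label{eq:rec}
\begin{align}
\Delta^{-1}({\cal P}F_1)&={\cal P}\Delta^{-1}F_1
-\Delta^{-1}\big[(2\partial_i{\cal P}\,\partial_i+\Delta{\cal P})\Delta^{-1}F_1\big],\\
\FP\dx\,{\cal P}F_1F_2&=\int\dx\,(\Delta F_2)\,\Delta^{-1}({\cal P}F_1).
\end{align}
\end{subequations}
The two sides of the first relation have the same Laplacian and no polynomial
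part. The second follows from rule (ii). The first relation lowers the degree of
${\cal P}$, so its iteration ends. What is left are integrals of
$|\mathbf{x}-\mathbf{y}|^{2n-1}$ over the fluid. Since
$|\mathbf{x}-\mathbf{y}|^{2n}$ is a polynomial, these reduce to Poisson integrals
with compact sources.

The last integral in \eqref{eq:H} equals $-4\pi\int\dx\,\rs\Delta^{-1}h_{ij}$.
The field $\Delta^{-1}h_{ij}$ is the convolution of
$T_{km}=M^2x^{km}/(4\pi r^6)+{\cal O}(r^{-5})$ with a kernel of degree one. The
coefficient of its possible logarithmic divergence is an isotropic trace-free
tensor, hence zero. It is therefore an ordinary limit of integrals over balls.

\section{Expression of the multipole moments at the 2 PN order}

We regard the 55 components of $f_{nL}$ ($l+n\le4$) and $g_{nL}$ ($l+n\le3$) as
independent parameters, and write
\begin{equation}\label{eq:H1}
H=H_0+H_1+\ldots,\qquad H_1=-\sum_{n,l}\big(f_{nL}Q_{nL}+g_{nL}P_{nL}\big).
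\end{equation}
By stationarity, only the explicit dependence of $H_c$ on $V$ matters, and
\begin{equation}\label{eq:Sigma}
\Sigma\equiv-\frac{\delta H_c}{\delta V}=\frac{E+N(E+2\Theta)}{2\psi}.
\end{equation}
Equation \eqref{eq:H} then gives, for arbitrary STF tensors $f$ and $g$,
\begin{subequations}\label{eq:QP}
\begin{align}
Q_{0L}&=\int\dx\,\hat x^L\Sigma+\delta_{l2}\Big[\frac1{16\pi}\FP\dx\,\hat x^L(\LL W)^2
+2\int\dx\,\rs\Delta^{-1}h_L\Big],\\
f_LQ_{1L}&=\int\dx\,m\cdot b^M[f]+\frac{\delta_{l2}}{8\pi}\FP\dx\,U\,\LL W\cdot\LL b^M[f],\\
g_LP_{0L}&=\int\dx\,m\cdot b^S[g]+\frac{\delta_{l2}}{8\pi}\FP\dx\,U\,\LL W\cdot\LL b^S[g],\\
f_{ab}Q_{2ab}&=\frac12\FP\dx\,T\cdot k^M[f],\qquad
g_{ab}P_{1ab}=\frac12\FP\dx\,T\cdot k^S[g].
\end{align}
\end{subequations}

These functionals determine the canonical moments. To see this, take a
conservative motion, with field $\phi=(A,B,\beta,\kappa)$. Take also a wave
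$\phi_w$ whose amplitudes are arbitrary slowly varying functions with compact
support in time. Let $\Lambda$ be the linear operator defined by the quadratic
vacuum part of the action. By construction, $-\int dt\,H_1$ is the variation of
the rest of the action in the direction $\phi_w$. By the field equations, it
equals $-\int dt\,{\rm FP}\int\dx\,\phi_w\cdot\Lambda\phi$.

Since $\Lambda\phi_w=0$, this integrand is the divergence of the Wronskian
current of $\phi_w$ and $\phi$. By rule (ii), only the part of $\phi$ of weight
one contributes to the flux. That part is a linear vacuum field with moments
$M_L$ and $S_L$, because changes of coordinates and of field variables alter it
only by a linear gauge transformation. Both fields have $K=0$, so the omitted
$K^2$ term does not affect the Wronskian.

The flux is therefore the same as in linearized gravity for a compact conserved
source with these moments. There the interaction
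$\frac12\int T^{\mu\nu}\delta g_{\mu\nu}$ with a regular wave is
$\int dt\sum_l(f_LM_L+g_LS_L)$ \cite{DI91,R12}. Comparison with \eqref{eq:H1}
for all $f_L(t)$ and $g_L(t)$ yields
\begin{equation}\label{eq:MS}
M_L=\sum_{n=0}^{4-l}\Big(-\frac{d}{dt}\Big)^nQ_{nL},\qquad
S_L=\sum_{n=0}^{3-l}\Big(-\frac{d}{dt}\Big)^nP_{nL}.
\end{equation}
This gives $M_{ab}$ at 2 PN order, $M_{abc}$ and $S_{ab}$ at 1 PN order, and
$M_{abcd}$ and $S_{abc}$ at Newtonian order, as \eqref{eq:amp} requires. Along
the damped motion, \eqref{eq:MS} acquires relative errors $\Or{5}$, which enter
the force at 5 PN order.

As a first check, at 1 PN order we have
$\Sigma=\rs(1+e+\frac32w^2-U)+3p$. The Blanchet-Damour moment \cite{BD89} is
\[
\int\dx\,\hat x^L\Sigma+\frac1{2(2l+3)}\frac{d^2}{dt^2}\int\dx\,r^2\hat x^L\rs
-\frac{4(2l+1)}{(l+1)(2l+3)}\frac{d}{dt}\int\dx\,\hat x^{iL}m_i .
\]
With the continuity equation and
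$\hat x^{iL}=x^i\hat x^L-r^2\partial_i\hat x^L/(2l+1)$, it becomes
$Q_{0L}-\dot Q_{1L}$. Appendix~\ref{app:bin} tests all the remaining terms of
\eqref{eq:QP}.

\section{Elimination of the time derivatives}

The amplitudes given by \eqref{eq:amp} and \eqref{eq:MS} still contain time
derivatives. They can be removed in two ways.

The first uses no new variables. Put $\cD F=\{F,H_0\}$, and regard $M_L$ and
$S_L$ as the functionals \eqref{eq:MS} with $d/dt$ replaced by $\cD$. A canonical
transformation with generator $\varphi(t)F$, where $\varphi$ is linear in the
wave, adds $\dot\varphi F+\varphi\cD F$ to $H_1$, up to 5 PN terms. We may thus
move time derivatives from the amplitudes to the functionals. Leaving the tail
aside, this turns $H_1$ first into $-\sum(f_LM_L+g_LS_L)$ and, after $l$ more
steps, into
\[
\sum_l\Big[a_lM_L^{(l+1)}(t)\,\cD^lM_L+\bar a_lS_L^{(l+1)}(t)\,\cD^lS_L\Big].
\]
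In the equations of motion, the functions of time may be evaluated with the
conservative flow. Any functional $F$ of the new variables then obeys
\begin{equation}\label{eq:db}
\frac{dF}{dt}=\cD F+\sum_{l=2}^4a_l(\cD^{l+1}M_L)\{F,\cD^lM_L\}
+\sum_{l=2}^3\bar a_l(\cD^{l+1}S_L)\{F,\cD^lS_L\}.
\end{equation}
This is a dissipation of double-bracket type \cite{BKMR96}, whose 2.5 PN part is
the force of Ref.~\cite{BDS90}. The moments are differentiated at most four
times at 3.5 PN order, against five in Ref.~\cite{FS03}, and at most five times
at 4.5 PN order. Setting $F=H_0$ gives the exact consequence
\begin{equation}
\frac{dH_0}{dt}=-\sum_{l=2}^4a_l(\cD^{l+1}M_L)^2-\sum_{l=2}^3\bar a_l(\cD^{l+1}S_L)^2 .
\end{equation}
The right-hand side is minus the instantaneous 2 PN energy flux, with no Schott
term. When written out, however, \eqref{eq:db} contains high space derivatives
of the fluid variables.

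The second way avoids them, and we adopt it. It uses a standard device of
control theory, the high-gain observer \cite{VK08}, with a time constant $\tau$
of the order of the light-crossing time of the source. To each component $q$ of
the $Q_{nL}$ and $P_{nL}$ we attach ten variables $y_0,\ldots,y_9$, and set
\begin{equation}\label{eq:obs}
\tau\dot y_k=q-\sum_{j=0}^ky_j,\qquad
q^{[n]}=\tau^{-n}\sum_{k=n}^9\binom kny_k .
\end{equation}
Let $\cJ=(1+\tau\,d/dt)^{-1}$ be the causal average with kernel
$e^{-u/\tau}/\tau$, and let $\cZ=1-\cJ=\tau\cJ\,d/dt$. In the supremum norm,
$\|\cJ\|=1$ and $\|\cZ\|\le2$. The solution of \eqref{eq:obs} that is stationary
in the remote past is $y_k=\cZ^k\cJ q$. Consider the monomials of
$(\cJ+\cZ)^{10}=1$ that have more than $n$ factors $\cJ$, and sort them by the
position of the $(n+1)$th such factor. This shows that
\[
\sum_{k=n}^9\binom kn\cZ^{k-n}\cJ^{n+1}=1-\sum_{j=0}^n\binom{10}{j}\cJ^j\cZ^{10-j}.
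\]
Applying both sides to $q^{(n)}$, we obtain
\begin{equation}\label{eq:err}
q^{(n)}-q^{[n]}=\tau^{10-n}\sum_{j=0}^n\binom{10}{j}\cJ^{10-n+j}\cZ^{n-j}q^{(10)}
=\Or{12},\qquad n\le9 .
\end{equation}
An error $\Or{12}$ in $V$ is of 5 PN order, and in $b$ or $k$ it matters still
less. We may therefore replace $q^{(n)}$ by $q^{[n]}$ everywhere.

An error $\delta q$ in the input, however rough, changes $q^{[n]}$ by at most
$\tau^{-n}\sum_k\binom kn2^k\|\delta q\|$. This bound does not depend on the time
step or on $\epsilon$. It concerns the auxiliary equations only, and we do not
prove stability of the coupled system. The constants in \eqref{eq:err} are large.
At frequency $\omega$, the relative error of $q^{[5]}$ is about
$252(\omega\tau)^5$, so $\omega\tau$ should be well below $0.3$.

The tail can be made local in a similar way. Let $F=M^{(5)}_{ab}$ and
$\dot z_\lambda=\lambda(F-z_\lambda)$, so that
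$F-z_\lambda=\int_0^\infty du\,e^{-\lambda u}\dot F(t-u)$. Integration over
$\lambda$, followed by an integration by parts in $u$, gives
\[
\int_0^{1/\tau}d\lambda\,(F-z_\lambda)=\int_0^\infty du\,\ddot F(t-u)
\Big[\ln\frac u\tau+\gamma_{\rm E}+{\rm E}_1\Big(\frac u\tau\Big)\Big].
\]
The exponential integral ${\rm E}_1$ is positive, with total integral $1$ and
first moment $\frac12$. Choosing $u_0=\tau e^{-\gamma_{\rm E}}$ in
\eqref{eq:tail}, we get
\begin{equation}\label{eq:tail2}
\cT_{ab}=\int_0^{1/\tau}d\lambda\,(F-z_\lambda)-\tau\ddot F ,
\end{equation}
with an error of at most $\frac12\tau^2\|F^{(3)}\|=\Or{10}$.

As is done for fractional integrals \cite{L10}, we apply the $n$-point
Gauss-Legendre rule on each of the intervals $[2^{-j}/\tau,2^{1-j}/\tau]$,
$1\le j\le J$. We call the nodes $\lambda_\alpha$ and the weights $c_\alpha$. The
$2n$th $\lambda$-derivative of the integrand is bounded by
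$(2n)!\,\|\dot F\|/\lambda^{2n+1}$. The Gauss remainder on each interval is thus
at most $\|\dot F\|/[(2n+1)\binom{2n}{n}^2]\le2\cdot16^{-n}\|\dot F\|$. The
omitted interval near zero contributes at most $2^{1-J}\|F\|/\tau$. The total
error is $\Or{10}$ provided that
\begin{equation}\label{eq:nodes}
2^{-J}\le\epsilon^3,\qquad16^{-n}J\le\epsilon^2 .
\end{equation}
For $\epsilon=0.1$, thirty nodes meet these conditions. Since $\cT_{ab}$ is
multiplied by $M=\Or{2}$, all these errors are of 5 PN order. The same holds when
$F$ and $\ddot F$ are replaced by $Q_{0ab}^{[5]}$ and $Q_{0ab}^{[7]}$, and $M$ by
the baryonic mass.

\section{4.5 PN reaction force}

It remains to vary \eqref{eq:H}. We have $\delta U=-4\pi\Delta^{-1}\delta\rs$,
$\delta W=16\pi\Delta_{\LL}^{-1}\delta m$ and
$\delta h=-16\pi\Delta^{-1}\delta T^{\rm TT}$. By rule (ii), the three inverse
operators can be moved onto the other factor.

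The variation of $W$ in the first finite-part integral gives
$-\int\dx\,W'\cdot\delta m$, with $W'$ defined in \eqref{eq:Wp}. The variation of
$T$ in the last two integrals gives
$-\frac12{\rm FP}\int\dx\,\kappa\cdot\delta T$, with $\kappa$ as in
\eqref{eq:kappa}. The total coefficient of $\delta U$, including the part that
comes from $\delta T$, is $1/4\pi$ times the right-hand side of \eqref{eq:Up}.
Hence
\begin{equation}
\delta H=\int\dx\,\Big[N\,\delta E\big|_\psi-(W+W'+b)\cdot\delta m
-\frac12\kappa_{ij}\,\delta(\rs w_iw_j)-U'\delta\rs\Big].
\end{equation}
This is the variation of a local density ${\cal H}(\rs,s,m_i,\mathbf{x})$ in
fixed fields. For such a density, the right-hand side of \eqref{eq:LP} is minus
the gradient of
$m_j\,\partial{\cal H}/\partial m_j+\rs\,\partial{\cal H}/\partial\rs-{\cal H}=N\psi^6p$,
minus the explicit gradient of ${\cal H}$. This yields \eqref{eq:euler}.

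The new Poisson integrals either converge or are covered by \eqref{eq:rec}, with
one exception. It is the part of $\kappa_{ij}\partial_{ij}U$ that comes from the
last term of \eqref{eq:kappa}, which decays like $r^{-2}$. Its logarithmic
divergence is proportional to $f_{0aa}=0$, so it too is a limit of integrals over
balls.

The state of the system consists of $\rs$, $s$, $m_i$ and the auxiliary variables
$y_k$ and $z_{\alpha ab}$. Its rate of change is computed in the following order.

\begin{subequations}\label{eq:final}
\noindent Reaction field, with $q^{[n]}$ given by \eqref{eq:obs} and
$M=\int\dx\,\rs$:
\begin{align}
\cT_{ab}&=\sum_\alpha c_\alpha\big(Q^{[5]}_{0ab}-z_{\alpha ab}\big)-\tau Q^{[7]}_{0ab},\\
f_{nL}&=(-)^{l+1}a_l\sum_{k=0}^{4-l-n}(-)^kQ_{kL}^{[2l+1+n+k]}
-\frac45M\delta_{n0}\delta_{l2}\cT_L,\\
g_{nL}&=(-)^{l+1}\bar a_l\sum_{k=0}^{3-l-n}(-)^kP_{kL}^{[2l+1+n+k]} .
\end{align}
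The terms beyond the upper limits, and the derivatives of the tail, are of 5 PN
order or higher. The polynomials $V$, $b$ and $k$ follow from \eqref{eq:poly} and
\eqref{eq:wave}.

\medskip\noindent Thermodynamical quantities, conformal factor and lapse:
\begin{gather}
p=\rho^2\frac{\partial e}{\partial\rho},\qquad\eta=1+e+\frac p\rho,\qquad
\Gamma=\sqrt{\eta^2+\frac{w^2}{\psi^4}},\qquad\rho=\frac{\rs\eta}{\psi^6\Gamma},\\
E=\rs\Gamma-\psi^6p,\qquad\Theta=\frac{\rs w^2}{\psi^4\Gamma}+3\psi^6p,\\
\Delta A=-4\pi E/\psi,\qquad\psi=1+\tfrac12(A+V),\\
\Delta B=-4\pi N(E+2\Theta)/\psi,\qquad N\psi=1-\tfrac12(B+V).
\end{gather}
Primary Poisson equations:
\begin{gather}
\Delta U=-4\pi\rs,\qquad\Delta U_i=-4\pi m_i,\qquad\Delta C=-4\pi x^im_i,\\
W_i=-\frac72U_i+\frac12x^j\partial_iU_j-\frac12\partial_iC.\label{eq:W}
\end{gather}
2 PN quantities with their 4.5 PN corrections:
\begin{align}
T_{ij}&=\rs w_iw_j+\frac1{4\pi}\partial_iU\partial_jU,\qquad
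h_{ij}=-16\pi\Delta^{-1}T_{ij}^{\rm TT},\\
\kappa_{ij}&=h_{ij}+k_{ij}+16\,\Delta^{-1}(Uf_{0ij})^{\rm TT},\label{eq:kappa}\\
\Delta_{\LL}W'_i&=-4\,\partial_j\big[(U+V_q)(\LL W)_{ij}+U(\LL b_q)_{ij}\big],\label{eq:Wp}\\
\Delta U'&=\kappa_{ij}\partial_{ij}U+2f_{0ij}h_{ij}-\frac14\LL W\cdot\LL(W+2b_q).\label{eq:Up}
\end{align}
Shift and velocity:
\begin{equation}
\beta^i=W_i+W'_i+b_i,\qquad v^i=\frac{Nw_i}{\psi^4\Gamma}-\beta^i-\kappa_{ij}w_j .
\end{equation}
Evolution system, where $q$ runs over the components of the integrals
\eqref{eq:QP}:
\begin{gather}
\partial_t\rs+\partial_i(\rs v^i)=0,\qquad\partial_ts+v^i\partial_is=0,\\
\partial_tm_i+\partial_j\big(m_iv^j+N\psi^6p\,\delta_{ij}\big)
=-E\partial_iN+2N\Theta\,\partial_i\ln\psi+m_j\partial_i\beta^j
+\frac12\rs w_jw_k\partial_i\kappa_{jk}+\rs\partial_iU',\label{eq:euler}\\
\tau\dot y_k=q-\sum_{j=0}^ky_j,\qquad
\dot z_{\alpha ab}=\lambda_\alpha\big(Q^{[5]}_{0ab}-z_{\alpha ab}\big).
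\end{gather}
\end{subequations}

We have shown that the PN motion of a smooth isolated perfect fluid, stationary
in the remote past, satisfies the closed system \eqref{eq:final}. The only terms
left out are local conservative terms of 3 PN and 4 PN order, and a remainder of
5 PN order.

For a stationary past, the initial values are $y_0=q$, with all other auxiliary
variables equal to zero. Otherwise the $y_k$ should be allowed to relax, on the
time scale $\tau$, before the reaction is switched on. The initial
$z_{\alpha ab}$ then encode the earlier history of the source, on which the tail
depends.

\appendix

\section{Set of formulas at the 1 PN + 3.5 PN order}\label{app:35}

At the accuracy of Ref.~\cite{FS03}, we may drop $\kappa_{ij}$, $W'$, $U'$, the
tail and all finite-part integrals. The fields $A$ and $B$ may be replaced by
$U$, except in the part of $N$ that is linear in $\bar U=(A+B)/2$. Besides the
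equations for $U$, $U_i$ and $C$, only one Poisson equation remains:
\begin{gather}
\Delta\bar U=-4\pi\Sigma,\qquad\Sigma=\rs\Big(1+e+\frac32w^2-U-V\Big)+3p,\\
\psi=1+\frac12(U+V),\qquad N=1-\bar U-V+\frac12(U+V)^2,\qquad\beta^i=W_i+b_i .
\end{gather}
The reaction field and the inputs of the auxiliary equations are
\begin{align}
V&=-\frac15\big(Q^{[5]}_{0ab}-Q^{[6]}_{1ab}\big)x^{ab}+\frac1{189}Q^{[7]}_{0abc}x^{abc},\\
b_i&=-\frac1{105}\big(17x^{iab}Q^{[6]}_{0ab}-11r^2x^aQ^{[6]}_{0ia}\big)
-\frac{16}{45}\varepsilon_{iab}P^{[5]}_{0ac}x^{bc},\\
Q_{0L}&=\int\dx\,\hat x^L\Sigma,\qquad
P_{0ab}={\rm STF}\int\dx\,\varepsilon_{acd}\,x^{bc}m_d,\\
Q_{1ab}&=\frac1{21}\,{\rm STF}\int\dx\,\big(17x^{abc}m_c-11r^2x^am_b\big).
\end{align}
The six Poisson equations are linear. Their sources are compact and contain no
derivatives. The same six are needed when the reaction is switched off.

\section{Multipole moments of a circular binary}\label{app:bin}

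This appendix is a check and is not used in the derivation. We apply
\eqref{eq:QP} to two point masses $\mu_1+\mu_2=1$, with $\nu=\mu_1\mu_2$, and
discard the self-fields. The bodies lie at $x^1=\mu_2d$ and $x^1=-\mu_1d$, and
have momenta $\pm\nu\varpi$ along the $x^2$ axis. The 2 PN shift of the center of
mass does not contribute. With $\zeta=1/d$, circular orbits in ADM coordinates
obey \cite{BI03}
\[
\varpi^2=\zeta(1+4\zeta+\ldots),\qquad
\omega^2=\zeta^3\Big[1+(\nu-3)\zeta+\Big(\frac{21}4-\frac58\nu+\nu^2\Big)\zeta^2+\ldots\Big].
\]
We contract with $f_{ab}x^{ab}=(x^1+ix^2)^2$, so that $d/dt$ becomes $2i\omega$.
Let $U_{(1)}=\mu_2\zeta$ and $U_{(2)}=\mu_1\zeta$ be the potentials at the two
bodies. The integral of $\Sigma$ over the first body is
\[
\mu_1\Big[1+\frac32w_{(1)}^2-U_{(1)}-\frac58w_{(1)}^4
-U_{(1)}\big(5w_{(1)}^2+w_{(2)}^2\big)+\frac34U_{(1)}\big(U_{(1)}+U_{(2)}\big)\Big].
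\]
For the quadratic field integrals, put $r_{1,2}=|\mathbf{x}-\mathbf{y}_{1,2}|$
and $\mathbf{y}_\xi=(1-\xi)\mathbf{y}_1+\xi\mathbf{y}_2$. Feynman parametrization
gives, for a polynomial ${\cal P}$,
\[
\FP\dx\,{\cal P}\,\frac{r_1^{2a-1}r_2^{2b-1}}{(2a)!\,(2b)!}
=-2\pi\sum_{n\ge0}\frac{j!\,d^{2j+1}}{a!\,b!\,n!\,(2j+1)!}
\int_0^1d\xi\,\xi^{a+n}(1-\xi)^{b+n}\,[(-\Delta)^n{\cal P}](\mathbf{y}_\xi),
\]
where $j=a+b+n$. In the term $2\int\dx\,\rs\Delta^{-1}h_{ab}$, the kinetic part
of $T_{ij}$ contributes $-\frac{19}{12}(1-2\nu)\zeta^2$ to
$f_{ab}M_{ab}/(\nu d^2)$, and the field part contributes $-\zeta^2$. The complete
list of contributions to this ratio is
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|c|c}
&\text{coefficient of }\zeta&\text{coefficient of }\zeta^2\\\hline
Q_0,\ \Sigma&\frac12(1-5\nu)&\frac18(9+29\nu-121\nu^2)\\
Q_0,\ (\LL W)^2&0&-\frac{45}4\nu+14\nu^2\\
Q_0,\ \Delta^{-1}h&0&-\frac{31}{12}+\frac{19}6\nu\\
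-\dot Q_1,\ \text{matter}&-\frac{22}{21}(1-3\nu)&-\frac{11}{21}(1-2\nu-3\nu^2)\\
-\dot Q_1,\ \text{field}&0&-\frac19(5+17\nu)\\
\ddot Q_2,\ \text{matter}&0&\frac{13}{189}(1-5\nu+5\nu^2)\\
\ddot Q_2,\ \text{field}&0&-\frac1{63}(1+4\nu-\nu^2)\\\hline
\text{sum}&-\frac{23}{42}+\frac9{14}\nu&-\frac1{1512}(3757+8629\nu-1219\nu^2)
\end{array}
\]
In terms of $x=\omega^{2/3}$, we have
$\zeta=x[1+(1-\frac\nu3)x+(\frac54-\frac{43}{24}\nu)x^2]$, and therefore
\begin{equation}
f_{ab}M_{ab}=\frac{\nu}{x^2}\Big[1+\Big(-\frac{107}{42}+\frac{55}{42}\nu\Big)x
+\Big(-\frac{2173}{1512}-\frac{1069}{216}\nu+\frac{2047}{1512}\nu^2\Big)x^2\Big].
\end{equation}
These are the known 1 PN and 2 PN coefficients of the $(2,2)$ mode of the wave
form \cite{BDI95,K08}.

For the current quadrupole we take $g_{ab}x^{ab}=x^3(x^1+ix^2)$. Relative to the
Newtonian value expressed with $\omega$ and $d$, the matter term of $P_0$ gives
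$1+\frac12(7-\nu)\zeta$, its field term gives $-\zeta$, and $-\dot P_1$ gives
$-\frac3{28}(1-2\nu)\zeta$. The sum is $1+(\frac{67}{28}-\frac27\nu)\zeta$, in
agreement with Ref.~\cite{BDI95}.

\end{document}
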